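\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,tikz,hyperref}
\renewcommand{\paragraph}{\subsubsection*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\ph}{\varphi}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\ext}{{\textstyle\bigwedge^{r}}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\out}{\mathit{out}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Polynomial Invariants for VASS and Grammars]{Polynomial Invariants
are Computable for Vector Addition Systems and Context-Free Grammars}
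\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the transitions of a system carry rational matrices, the Zariski closure
of the set of products along its runs records all its polynomial invariants.
This closure is known to be computable for finite automata and for automata
with one counter. We show that it is computable for vector addition systems
with states of every dimension. The proof decomposes runs by induction on the
dimension of the vector space of their cycles, the measure that Leroux and
Schmitz introduced for the reachability problem. Its algebraic part alsoapplies to derivation trees and shows that the closure is computable for
context-free languages. This solves the problem of computing all polynomial
invariants of recursive affine programs over global variables.

\smallskip\noindent\textsc{Keywords.} Vector addition system, context-free
grammar, Zariski closure, polynomial invariant, matrix semigroup
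\end{abstract}
\maketitle

\section{Introduction}

\paragraph{Products of matrices\nopunct} describe the computations of programs
with affine assignments: each instruction is a matrix, and an execution
multiplies them. The polynomial equations satisfied by all these products
yield the polynomial invariants of the program, and their common zeros form
the \emph{Zariski closure} of the set of products.

The closure depends on which sequences of instructions the control of the
program allows. In Fig.~\ref{fig-ex} the control is a \emph{vector addition
system with states} (VASS). Each transition adds a vector to two counters,
which start and end at zero and may never be negative.
\begin{figure}[htbp]
\centering
\begin{tikzpicture}[baseline=(q.base),every node/.style={font=\footnotesize}]
\node[circle,draw](q){$q$};
\path[->] (q) edge[loop left] node{$a{:}\,(1,0)$} ()
          (q) edge[loop above] node{$b{:}\,(-1,1)$} ()
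          (q) edge[loop right] node{$c{:}\,(0,-1)$} ();
\end{tikzpicture}
\[\ph(a)=\begin{pmatrix}2&0\\0&0\end{pmatrix}\qquad
\ph(b)=\begin{pmatrix}3&0\\3&0\end{pmatrix}\qquad
\ph(c)=\begin{pmatrix}1/6&0\\1/3&0\end{pmatrix}\]
\caption{\label{fig-ex}A VASS whose transitions carry matrices.}
\end{figure}
Any product of these matrices is a scalar multiple of its first factor, and if
the counters were ignored the closure would contain three lines. However, a
non-empty run begins with $a$ and uses $a$, $b$, and $c$ equally often. Only
two products remain: the identity and $\mathrm{diag}(1,0)$.

\paragraph{For finite-state control,\nopunct} the problem is solved.
Karr~\cite{karr} computed the affine invariants, and M\"uller-Olm and
Seidl~\cite{mos} computed the polynomial invariants up to a given degree, even
in the presence of recursion. Obtaining all of them is harder, because one has
to know at which degree to stop. Derksen, Jeandel, and Koiran~\cite{djk}
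achieved this for finitely generated groups, and Hrushovski, Ouaknine, Pouly,
and Worrell~\cite{hopw} for semigroups, and thus for regular languages.

\paragraph{For infinite-state control,\nopunct} the closest work is that of
Ait El Manssour, Naraghi, Shirmohammadi, and Worrell~\cite{answ}. They compute
the closure for automata with \emph{one} counter, prove that it is not
computable for indexed languages, and leave open the context-free case, which
is the case of recursive programs. We know of no earlier result for VASS with
two or more counters, even when the degree is bounded.

For VASS, the closure is empty exactly when the target is unreachable, so the
natural starting point is the decomposition of Mayr~\cite{mayr},
Kosaraju~\cite{kosaraju}, and Lambert~\cite{lambert}. It refines the system
until every path with the right total effect can be turned into a run by
inserting cycles. With singular matrices this is not enough, since an inserted
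cycle may erase part of the product for good. The system of Fig.~\ref{fig-ex}
already meets the classical conditions, and yet letting its counters go
negative adds two matrices to the closure.

\paragraph{Contributions.\nopunct} We prove that the closure is computable for
VASS of arbitrary dimension (Thm.~\ref{th-vass}) and for context-free
languages (Thm.~\ref{th-cfl}).

The induction behind the first result comes from Leroux and
Schmitz~\cite{ls19}. They rank the components of a decomposition by the
dimension of the vector space spanned by their cycles, and show that this
dimension drops whenever a component lacks one of the properties needed to
build a run. We use it in the following form: a part of a run on which a
suitable linear form stays bounded has a smaller dimension
(Sec.~\ref{sec-struct}). This allows us to demand much more of the remaining
parts, namely that they can be pumped without leaving the Zariski closure. Two
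approximation results follow.
\begin{itemize}
\item From above, each polynomial invariant still holds when the counters are
only required to be non-negative at a bounded number of positions chosen by
finite automata (Sec.~\ref{sec-above}).
\item From below, the runs in some bounded language $v_1^*\cdots v_k^*$
already have the full closure (Sec.~\ref{sec-below}).
\end{itemize}
The algorithm searches for two approximations that meet.

The second approximation uses an induction on the rank of matrices and their
exterior powers, as in~\cite{hopw,okninski}, which we refine by a composition
series. In Sec.~\ref{sec-cfl} the same refinement shows that derivation trees
of bounded Strahler number are dense in any context-free language.

Section~\ref{sec-back} fixes the notations and gathers the facts we need about
matrices. Three of these are proven in Appendix~\ref{app}.

\section{Background}\label{sec-back}

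\paragraph{Notations} Let $\N_\omega=\N\cup\{\omega\}$ and
$[d]=\{1,\dots,d\}$. A \emph{form} is a linear form with integer coefficients.
The Zariski closure $\cl X$ of a set of matrices is taken over the algebraic
numbers and is represented by rational polynomials that define it. Inclusions
between closed sets are decidable, and the closures of their images under
polynomial maps are computable.

\paragraph{Vector Addition Systems} A \emph{VASS} of dimension $d$ is a finite
directed graph whose edges $t\in T$, called transitions, have an \emph{effect}
$\Delta(t)\in\Z^d$. Each transition also carries a matrix
$\ph(t)\in\Q^{n\times n}$. Along a path, effects are added and matrices are
multiplied. The \emph{rank} of a path $u$ is that of $\ph(u)$.

Fix states $q_\inn,q_\out$ and vectors $c_\inn,c_\out\in\N^d$. A \emph{walk}
is a path $w$ from $q_\inn$ to $q_\out$ with $\Delta(w)=c_\out-c_\inn$. Its
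\emph{configuration} after a prefix $u$ is $c_\inn+\Delta(u)\in\Z^d$. A
\emph{run} is a walk all of whose configurations lie in $\N^d$, and
$L\subseteq T^*$ denotes the set of runs.

\begin{problem}[VASS closure]\hfill
\begin{description}
\item[input] a VASS with matrices $\ph$, and $q_\inn,q_\out,c_\inn,c_\out$
\item[output] polynomials defining $\cl{\ph(L)}$
\end{description}
\end{problem}
Labelled VASS, silent transitions, and acceptance by coverability are special
cases. A graph \emph{over} the VASS is a finite graph with a morphism to it.
Its edges inherit effects and matrices, and we identify its paths with their
images.

\paragraph{Stable Matrices} Let $\HH(A)$ be the set of matrices with the same
image and kernel as $A$. Writing $A=PQ$ with $P$ injective and $Q$ surjective,
we have $\HH(A)=P\cdot\GL_r\cdot Q$, where $r$ is the rank of $A$. Two facts
follow at once.
\begin{enumerate}
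\item[(R1)] If $A$, $B$, and $AMB$ have the same rank, then $AMB$ has the
image of $A$ and the kernel of $B$.
\item[(R2)] If $A$ and $XAY$ have the same rank, then $M\mapsto XMY$ is an
isomorphism from $\HH(A)$ onto $\HH(XAY)$.
\end{enumerate}
The exterior power $\ext A$ is multiplicative in $A$. It is non-zero exactly
when $A$ has rank at least $r$, and it has rank one when $A$ has rank $r$.

Call $A$ \emph{stable} if $A^2$ and $A$ have the same rank. Then $\HH(A)$ is a
group isomorphic to $\GL_r$, and for $k\in\Z$ we take $A^k$ in this group. The
$n$th power of any $n\times n$ matrix is stable. A cycle is stable if its
matrix is. The next three lemmas are classical in substance; the second goes
back to Jacob~\cite{jacob}.

\begin{lemma}\label{lem-zero}
Let $M(t)=M_0A_1^{a_1t+b_1}M_1\cdots A_k^{a_kt+b_k}M_k$, with the $A_j$ stable
and $a_j,b_j\in\Z$. Then $M(0)\in\cl{\{M(t)\mid t\geq t_0\}}$ for every $t_0$.
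\end{lemma}

\begin{lemma}\label{lem-ramsey}
For each $n$ there is $N$ such that, among any $N$ matrices of size $n$, some
non-empty product of consecutive ones is stable.
\end{lemma}

\begin{lemma}\label{lem-group}
Every subsemigroup $\Pi$ of $\GL_N(\Q)$ has elements $y_1,\dots,y_k$ such that
$\Pi\subseteq\cl{y_1^*\cdots y_k^*}$.
\end{lemma}

\paragraph{Bounded Languages} We rely on two published theorems.

\begin{theorem}[\cite{hopw}]\label{th-hopw}
Given a constructible set of square matrices, for instance a finite or a
closed set, one can compute the Zariski closure of the semigroup it generates.
\end{theorem}

A language $B=v_1^*\cdots v_k^*$ is called \emph{bounded}. If $E\subseteq\N^k$
is semilinear, then the closure of
$\{\ph(v_1^{n_1}\cdots v_k^{n_k})\mid(n_i)\in E\}$ is computable. Indeed, on a
linear subset of $E$, the block diagonal matrix with blocks $\ph(v_i)^{n_i}$
ranges over a translate of a finitely generated monoid. The exponents that
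give a run form an effectively semilinear set, since non-negativity need only
be checked in the first and last copies of each $v_i$. Hence
$\cl{\ph(L\cap B)}$ is computable.

Call a word \emph{$m$-periodic} if it is a product $v_1^{k_1}\cdots v_m^{k_m}$
with all $|v_i|\leq m$. The following is Shirshov's height theorem for
matrices (see~\cite{df}), applied after multiplying each generator by its own
commuting indeterminate.

\begin{theorem}[Shirshov]\label{th-shirshov}
Given an alphabet $\Sigma$ and $N$, one can compute $m$ such that, for every
morphism $\psi\colon\Sigma^*\to\Q^{N\times N}$ and word $w$, the matrix
$\psi(w)$ is a linear combination of matrices $\psi(w')$ where $w'$ is an
$m$-periodic permutation of $w$.
\end{theorem}

\begin{corollary}\label{cor-shirshov}
Given a graph $G$ over the VASS and a polynomial $f$, one can compute $m$ with
the following property. If $w$ is a path of $G$ and $f(X\ph(w)Y)\neq0$, then
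$f(X\ph(w')Y)\neq0$ for some $m$-periodic permutation $w'$ of $w$ that is a
path of $G$ with the same endpoints.
\end{corollary}
\begin{proof}
The value $f(X\ph(w)Y)$ is linear in
$\bigoplus_{i\leq\deg f}\ph(w)^{\otimes i}$. Take one copy of this
representation for each vertex. Let an edge from $p$ to $p'$ map the copy of
$p'$ to that of $p$, and the other copies to zero. Words that are not paths
act as zero, and Thm.~\ref{th-shirshov} applies.
\end{proof}

\paragraph{Ultrapowers} Both approximation results are proven by compactness,
which we phrase in an ultrapower along a non-principal ultrafilter on $\N$
(see~\cite{goldblatt}). A \emph{hyperpath} is a sequence of paths modulo the
ultrafilter, and similarly for hyperintegers, hyperwalks, and hyperruns. An
\emph{internal} set is given by a sequence of sets. Ordinary objects are
\emph{standard}, and a hyperinteger is \emph{finite} if it is standard. We use
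three principles.
\begin{itemize}
\item \emph{Transfer}: standard objects and their ultrapowers satisfy the same
first-order statements. We apply standard notions and lemmas to hyperpaths in
this way.
\item \emph{Saturation}: an internal set covered by countably many internal
sets is covered by finitely many of them.
\item \emph{Overspill}: an internal property of all standard integers holds
for some infinite one.
\end{itemize}
Graphs, vector spaces, forms, and the number of factors in a factorisation are
standard unless we say otherwise. `Bounded' means bounded by a standard
integer.

\section{Decomposition Structures}\label{sec-struct}

We first describe walks whose matrices are limits of matrices of runs, and
then the induction that will produce such walks.

\subsection{Prepared Walks}

A \emph{frame} is a pair $(G,V)$, where $G$ is a graph over the VASS and
$V\subseteq\Q^d$ is a vector space that contains the effect of every cycle of
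$G$. We write $J(V)$ for the set of counters on which $V$ is not identically
zero.

\paragraph{Hubs} For a stable cycle $e$ of $G$, let $\Theta(e)$ consist of the
empty cycle and of the cycles on the same vertex whose matrix is in the group
$\HH(\ph(e))$. This set is closed under concatenation. Let $\cone(e)$ be the
closed convex cone generated by $\Delta(\Theta(e))$. We call $e$ a \emph{hub}
for $z\in V$ if $z$ is in the interior of $\cone(e)$ relative to $V$. A convex
cone and its closure have the same interior, so in this case:
\begin{enumerate}
\item[(H)] every $z'\in V$ close enough to $z$ has a positive integer multiple
in $\Delta(\Theta(e))$.
\end{enumerate}

\paragraph{Ramps} These play the part of the accelerations of Karp and
Miller~\cite{km}, but use only stable cycles. A \emph{ramp} from
$x\in\N_\omega^d$ is a path $v_1u_1\cdots v_ku_k$ of $G$ for which there are
sets $I_0\subseteq\dots\subseteq I_k=[d]$ such that
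\begin{itemize}
\item $I_0=\{i\mid x(i)=\omega\text{ or }i\notin J(V)\}$,
\item each $u_j$ is a stable cycle whose effect is positive on
$I_j\setminus I_{j-1}$ and zero outside $I_j$, and
\item starting from $x$, no counter outside $I_{j-1}$ becomes negative along
$v_1u_1\cdots v_ju_j$.
\end{itemize}
A \emph{co-ramp} to $x$ is defined in the same way, reading the path backwards
and negating effects.

\paragraph{Schemes} A \emph{scheme} consists of vectors
$x_0,\dots,x_s\in\N_\omega^d$ with $x_0=c_\inn$ and $x_s=c_\out$, of vectors
$h_0,\dots,h_s\in\N^d$ such that $h_b(i)>0$ exactly when $x_b(i)=\omega$, and
of $s$ components. Put $z_b=h_b-h_{b-1}$. The $b$th component is
\begin{itemize}
\item either a single transition, and then $z_b=0$,
\item or a frame $(G_b,V_b)$ with an initial vertex, and then $z_b\in V_b$. In
this case no path from the initial vertex, started from $x_{b-1}$, may make a
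counter outside $J(V_b)$ negative.
\end{itemize}
The vectors $h_b$ correspond to the homogeneous solution in the classical
decomposition.

A walk $w_1\cdots w_s$ is \emph{prepared} for the scheme if its configuration
after $w_b$ agrees with the finite entries of $x_b$ for every $b$, and each
$w_b$ fits its component. This means that $w_b$ is the given transition, or is
a path of $G_b$ from the initial vertex that contains, disjointly, a ramp from
$x_{b-1}$ as a prefix, a hub for $z_b$, and a co-ramp to $x_b$ as a suffix.

\begin{lemma}[Repair]\label{lem-repair}
Let $w$ be a prepared walk. By inserting powers of cycles into $w$ we obtain
words $w(t)$ that are runs for all $t$ beyond some $t_0$, and
$\ph(w)\in\cl{\{\ph(w(t))\mid t\geq t_0\}}$. The inserted cycles and their
places depend only on the scheme, the ramps, the co-ramps, and the hubs.
\end{lemma}
\begin{proof}
Consider a component that is a frame, with $J=J(V_b)$, hub $e$, ramp cycles
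$u_j$, and co-ramp cycles $u'_j$. Choose small positive rationals
$\varepsilon_1\gg\varepsilon_2\gg\cdots$ so that
\[a_j=h_{b-1}+\textstyle\sum_{i\leq j}\varepsilon_i\Delta(u_i)\]
is positive on $J\cap I_j$ for each $j$. The last of these vectors, $a$, is
positive on $J$. Symmetrically, we obtain
$a'=h_b-\sum_j\varepsilon'_j\Delta(u'_j)$ positive on $J$. When all the
coefficients are small enough, $a'-a\in V_b$ is close to $z_b$. By~(H),
$a'-a=\varepsilon\Delta(y)$ for some $y\in\Theta(e)$ and rational
$\varepsilon>0$.

Let $M$ be a common denominator of the coefficients of all the components.
Define $w(t)$ by replacing each $u_j$ with $u_j^{1+\varepsilon_jMt}$, each
$u'_j$ with $(u'_j)^{1+\varepsilon'_jMt}$, and $e$ with
$e\,y^{\varepsilon Mt}$. This adds $Mt\,h_b$ to the configuration after the
$b$th factor. So $w(t)$ is a walk, and for large $t$ it is non-negative between
the factors.

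Inside a factor, a counter outside $J$ is safe, either by the definition of
schemes or because it exceeds $Mt-O(1)$. A counter in $J\cap I_0$ stays of
order $t$ along the ramp. A counter in $I_j\setminus I_{j-1}$ is not affected
by the copies of $u_1,\dots,u_{j-1}$. It is thus non-negative until the end of
the first copy of $u_j$, is higher in the later copies, and stays of order $t$
for the rest of the ramp. The co-ramp is symmetric. Between the two, the
configuration is within $O(1)$ of the segment from $Mt\,a$ to $Mt\,a'$, on
which all counters in $J$ are of order $t$. Hence $w(t)$ is a run for large
$t$.

Finally $\ph(e)\ph(y)^0=\ph(e)$, so Lem.~\ref{lem-zero} gives the claim on
$\ph(w)$.
\end{proof}

\begin{example}
In Fig.~\ref{fig-ex}, the walk $ab\cdot cca\cdot a\cdot b\cdot bc$ is not a
run. It is prepared for the scheme with the single frame formed by the VASS and
$\Q^2$: the prefix $ab$ is a ramp, the cycle $a$ is a hub for $0$, and $bc$ is
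a co-ramp. It is repaired by
$w(t)=a^{1+2t}b^{1+t}c^2a^2b^{2+t}c^{1+2t}$, which is a run for $t\geq1$.
\end{example}

\subsection{Blocks and Dimensions}\label{sub-dim}

Fix a hyperwalk $w$ and a set of \emph{checked} positions between its letters.
We assume that both ends of $w$ are checked, that the configurations at checked
positions are non-negative, and that the following holds for every checked
position $p$ and standard regular language $R$. The first $p'\geq p$ with
$w[p,p']\in R$ and the last $p'\leq p$ with $w[p',p]\in R$ are checked whenever
they exist. If $w$ is a hyperrun, all its positions may be taken as checked. A
\emph{block} is a factor between two checked positions.

\paragraph{Dimensions} The \emph{dimension} of a block is the least dimension
of a space $V\subseteq\Q^d$ such that the effects of its prefixes lie in
finitely many standard cosets of $V$. Given such a $V$, let $G$ be the graph
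whose vertices are the pairs of a state and a coset visited by the block, and
whose edges are the steps it takes. Then $(G,V)$ is a frame. The block and its
factors are paths of $G$, and we say that they \emph{lie in} this frame.

The \emph{$\ell$-drop} of a path, for a form $\ell$, is the maximum of
$-\ell(\Delta(v))$ over its factors $v$. A path $u$ is \emph{deep} for a set
$D$ of forms if $\ell(\Delta(u))$ is positive and infinite for all $\ell\in D$.
We let
\[C_D=\{v\in V\mid\ell(v)\geq0\text{ for all }\ell\in D\}.\]
The second item below is our version of the argument of~\cite{ls19}.

\begin{lemma}\label{lem-dim}
Let $u$ be a block that lies in $(G,V)$.
\begin{enumerate}
\item Started from the first vertex and configuration of $u$, no path of $G$
makes a counter outside $J(V)$ negative.
\item Let $\ell$ be a form that does not vanish on $V$. If $\ell$ is bounded on
the effects of the prefixes of $u$, then $u$ has dimension less than $\dim V$.
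This holds in particular if $u$ has finite $\ell$-drop and is not deep for
$\{\ell\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The value of such a counter is determined by the vertex. The first visit to
each vertex, in the block that defines the frame, is a checked position.

(2) The effects of the prefixes lie in finitely many cosets of
$V\cap\ker\ell$. If the drop is a finite $k$, then $\ell$ takes its values on
the prefixes between $-k$ and $\ell(\Delta(u))+k$.
\end{proof}

For a non-negative configuration $c$, let $\hat c\in\N_\omega^d$ be obtained by
replacing its infinite entries with $\omega$.

\begin{lemma}\label{lem-ramp}
Let $u$ be a factor that lies in $(G,V)$, and suppose that each counter in
$J(V)$ is unbounded on the effects of its prefixes. If $u$ starts at a checked
position with configuration $c$, then some prefix of $u$ is a ramp from
$\hat c$. The symmetric statement holds for suffixes and co-ramps.
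\end{lemma}
\begin{proof}
We build the ramp from left to right. We maintain a set $I\supseteq I_0$ and a
checked position $p$ of $u$, up to which the counters outside $I$ are bounded
and non-negative. Initially $I=I_0$ and $p$ is the start of $u$.

Suppose that $I\neq[d]$. For each large standard $N$, let $p_N$ be the first
position after $p$ where a counter outside $I$ leaves $[0,N]$. It exists in
$u$, because these counters belong to $J(V)$. It is checked, because a finite
automaton can follow them until then. The counter therefore leaves the interval
upwards.

The values outside $I$ at $p_N$ are standard, and are unbounded as $N$ grows.
So there are infinitely many $p_N$, all at the same vertex, along which each
counter outside $I$ is constant or strictly increasing, and at least one is
increasing. By Lem.~\ref{lem-ramsey}, the factor between two of them is a
stable cycle. We take it as the next cycle of the ramp, add the increasing
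counters to $I$, and move $p$ to its end.
\end{proof}

\begin{lemma}\label{lem-scheme}
Let $w=w_1\cdots w_s$ be a factorisation into blocks, with configuration $c_b$
after $w_b$. Suppose that each $w_b$ is a transition, or lies in a frame
$(G_b,V_b)$ and is deep for a finite set $D_b$. Then these components and the
vectors $x_b=\hat c_b$ extend to a scheme in which, for each frame, $z_b$ is in
the interior of $C_{D_b}$ relative to $V_b$.
\end{lemma}
\begin{proof}
The tuple $(c_b)$ solves a standard system of linear equations. This system
fixes the finite entries, and states that $c_b-c_{b-1}$ equals the effect of
the transition $w_b$ or belongs to a given coset of $V_b$. By transfer it has a
standard integer solution $(c'_b)$.

The tuple $h_b=c_b-c'_b$ solves the homogeneous system, is positive on the
infinite entries, and satisfies $\ell(h_b-h_{b-1})>0$ for all $\ell\in D_b$. By
transfer again, a standard tuple has the same properties. The condition on
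counters outside $J(V_b)$ is Lem.~\ref{lem-dim}(1).
\end{proof}

\section{Approximation from Above}\label{sec-above}

A \emph{marker} is a monadic second-order formula over $T^*$ with one free
variable for a position. It marks the least position of a word that satisfies
it, if there is one. Fix an effective enumeration of the markers. Let $W_k$ be
the set of walks whose configurations are non-negative at the positions marked
by the first $k$ markers. Clearly $W_0\supseteq W_1\supseteq\dots\supseteq L$.

\begin{lemma}\label{lem-test}
Given $k$ and a polynomial $f$, one can decide whether $f$ vanishes on
$\ph(W_k)$.
\end{lemma}
\begin{proof}
A finite automaton can guess the marked positions, verify its guesses, and
remember which of them it has passed. The configurations at these positions are
then affine functions of the numbers of occurrences of its edges. So $W_k$ is
the set of accepting paths, in a graph over the VASS, that meet a Presburger
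condition on these numbers. By Cor.~\ref{cor-shirshov} it suffices to test $f$
on the $m$-periodic ones. They come from finitely many bounded languages with
effectively semilinear sets of exponents, so their closure is computable.
\end{proof}

\begin{proposition}\label{prop-above}
If a polynomial $f$ vanishes on $\ph(L)$, then it vanishes on $\ph(W_k)$ for
some $k$.
\end{proposition}

Suppose not. Then there is a hyperwalk $w$ with $f(\ph(w))\neq0$ that belongs
to $W_k$ for every standard $k$. The positions marked by standard markers
satisfy the assumptions of Sec.~\ref{sub-dim}, and we take them as the checked
positions. We shall turn $w$ into a prepared walk on which $f$ is still
non-zero.

\subsection{Recurrent Blocks}

For a frame $(G,V)$, let $m$ be the constant of Cor.~\ref{cor-shirshov} for $G$
and $f$. Call a cycle of $G$ \emph{short} if its length is at most $m$. Fix a
finite set $F$ of forms, none of which vanishes on $V$, such that
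\begin{itemize}
\item $F$ contains the coordinates in $J(V)$ and their opposites, and
\item each cone generated by the effects of some short cycles equals $C_D$ for
some $D\subseteq F$.
\end{itemize}
A block that lies in this frame is \emph{recurrent} for $D\subseteq F$ if it is
deep for $D$ and splits into an infinite number of non-empty \emph{rounds},
each of which has infinite $\ell$-drop for every $\ell\in F\setminus D$.

\begin{lemma}\label{lem-rec}
Every block is a concatenation of transitions and recurrent blocks.
\end{lemma}
\begin{proof}
We use induction on the dimension. Fix the frame $(G,V)$ of the block. We treat
all the blocks $u$ that lie in it, by descending induction on the set $D$ of
forms $\ell\in F$ for which $u$ has finite $\ell$-drop. If $u$ is not deep for
$D$, then its dimension is smaller by Lem.~\ref{lem-dim}(2).

Otherwise, for a given $N$, cut $u$ from the left into shortest non-empty
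factors with $\ell$-drop at least $N$ for all $\ell\in F\setminus D$. For
standard $N$ this condition is regular, since an automaton can record how far
$\ell$ has fallen below its maximum so far.

Suppose that some standard $N$ gives fewer than $N$ factors. Then the cuts are
checked. The remainder, and each factor without its last transition, is empty
or has a strictly larger set $D$, so the induction hypothesis applies. If there
is no such $N$, then by overspill some infinite $N$ gives at least $N$ factors.
Joining the remainder to the last of them shows that $u$ is recurrent.
\end{proof}

\subsection{Creating Hubs}

\begin{lemma}\label{lem-power}
If a stable cycle $e$ has a factor $v^n$, where $v$ is a cycle, then
$\Delta(v)\in\cone(e)$.
\end{lemma}
\begin{proof}
Let $e_t$ be $e$ with $v^n$ replaced by $(v^n)^{1+t}$, and let $r$ be the rank
of $e$. Some minor of order $r$ of $\ph(e\,e_t\,e)$ is non-zero at $t=0$. As
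$v^n$ is stable, Lem.~\ref{lem-zero} shows that it is non-zero for infinitely
many $t$. For these $t$ we have $e\,e_t\,e\in\Theta(e)$ by~(R1), and this cycle
has effect $3\Delta(e)+tn\Delta(v)$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop-above}]
Factor $w$ by Lem.~\ref{lem-rec} and take the scheme given by
Lem.~\ref{lem-scheme}. Consider one of the recurrent blocks $w_b$, with its
frame $(G,V)$ and its set $D$.

Since the block is deep, $D$ cannot contain both a coordinate and its opposite.
So every counter in $J(V)$ is unbounded along every round. By
Lem.~\ref{lem-ramp}, the first round begins with a ramp and the last round ends
with a co-ramp. We leave these two rounds unchanged.

Between them, choose a large standard number of consecutive segments, each made
of $|F|+1$ rounds. In each segment choose disjoint factors $u_\ell$, for
$\ell\in F\setminus D$, with $\ell(\Delta(u_\ell))$ negative and infinite. By
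Cor.~\ref{cor-shirshov}, we can replace these factors, one after the other,
with $m$-periodic permutations while keeping $f$ non-zero on the whole walk.
This changes neither their endpoints nor their effects. The new $u_\ell$ has
the form $v_1^{k_1}\cdots v_m^{k_m}$, so some $k_i$ is infinite with
$\ell(\Delta(v_i))<0$. It thus contains $v^n$ for a short cycle $v$ with
$\ell(\Delta(v))<0$.

By the pigeonhole principle and Lem.~\ref{lem-ramsey}, some non-empty product
$e$ of consecutive segments is a stable cycle. The short cycles $v$ such that
$v^n$ occurs in $e$ generate a cone $C_{D'}$ with $D'\subseteq F$. Each
$\ell\in F\setminus D$ is negative on one of them, hence $D'\subseteq D$. By
Lem.~\ref{lem-power},
\[C_D\subseteq C_{D'}\subseteq\cone(e),\]
so $e$ is a hub for $z_b$.

After treating every recurrent block we have a prepared hyperwalk on which $f$
is non-zero. By transfer there is a standard one. Lemma~\ref{lem-repair} places
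its matrix in $\cl{\ph(L)}$, a contradiction.
\end{proof}

\section{Approximation from Below}\label{sec-below}

Proposition~\ref{prop-above} deals with one polynomial at a time. To know when
all of them have been found, we need a statement that does not depend on the
degree.

\begin{proposition}\label{prop-below}
There is a bounded language $B$ with $\cl{\ph(L\cap B)}=\cl{\ph(L)}$.
\end{proposition}

\subsection{Simple Quotients}

Fix a frame $(G,V)$ and $0\leq r\leq n$. Let $E$ be the direct sum of one copy
of $\ext\Q^n$ for each vertex. A path $u$ from $p$ to $p'$, possibly empty,
maps the copy of $p'$ to that of $p$ by $\ext\ph(u)$, and the other copies to
zero. Fix a composition series $0=E_0\subset E_1\subset\dots\subset E$ for this
action.

Let $\sigma$ be the action on one of the simple quotients $E_j/E_{j-1}$. If
$\sigma(u)\neq0$, then $u$ has rank at least $r$ and $\sigma$ is non-zero on
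all the factors of $u$. Every non-zero vector generates the quotient, and
finitely many paths span the algebra of all paths. Therefore:
\begin{enumerate}
\item[(C)] if $\sigma(u)\neq0$ and $\sigma(v)\neq0$, then $\sigma(uxv)\neq0$
for some path $x$ from a fixed finite set.
\end{enumerate}

\begin{lemma}\label{lem-cone}
Suppose that $\sigma$ is non-zero on some path of rank $r$. Then there are a
stable cycle $e$ of rank $r$ with $\sigma(e)\neq0$ and a finite set $D$ of
forms, none vanishing on $V$, such that $C_D\subseteq\cone(e)$. Moreover, for
$\ell\in D$, the $\ell$-drop is bounded over all paths $u$ with
$\sigma(u)\neq0$.
\end{lemma}
\begin{proof}
Let $u$ be a path of rank $r$ with $\sigma(u)\neq0$. Choose $x$ with
$\sigma(uxu)\neq0$ and put $e=ux$. As $\ext\ph(u)$ has rank one,
$\ext\ph(uxu)$ is a non-zero multiple of it. So $e$ and $ee$ have rank $r$.

Apply Thm.~\ref{th-shirshov} to $\sigma$. Let $C_D\subseteq V$ be the cone
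generated by the effects of the cycles $v$ with $|v|\leq m$ and $\sigma(v)$ not
nilpotent. Any path on which $\sigma$ is non-zero has an $m$-periodic
permutation on which $\sigma$ is non-zero. In the latter, only such cycles can
have exponents larger than $\dim E$. The effect of the path is thus within a
bounded distance of $C_D$. Applying this to factors bounds the drops.

For such a cycle $v$ and any $k$, (C) provides $x,x'$ of bounded length with
$\sigma(e\,x\,v^kx'e)\neq0$. This cycle has rank $r$, so it belongs to
$\Theta(e)$ by~(R1). Letting $k$ grow gives $\Delta(v)\in\cone(e)$.
\end{proof}

\subsection{Virtual Cycles}

A \emph{virtual cycle} at $e$ is a formal product of elements of $\Theta(e)$
and of their inverses. Its matrix is computed in the group $\HH(\ph(e))$, and
an inverse has the opposite effect. A virtual cycle is \emph{genuine} if it
uses no inverse. The next lemma says that one virtual cycle can make up for
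replacing a whole factor, provided that the factor is enclosed between two
paths of rank $r$.

\begin{lemma}\label{lem-absorb}
Let $e$ be as in Lem.~\ref{lem-cone}. Let $\alpha u\beta$ and $\alpha\pi\beta$
be paths on which $\sigma$ is non-zero, where $\alpha$ and $\beta$ have rank
$r$ and $\pi=\pi'e\,\pi''$. Then there is a virtual cycle $g$ at $e$ with
\[\Delta(g)=\Delta(u)-\Delta(\pi)\quad\text{and}\quad
\ph(\alpha\pi'e\,g\,\pi''\beta)=\ph(\alpha u\beta).\]
\end{lemma}
\begin{proof}
By~(R1), $\ph(\alpha u\beta)$ belongs to $\HH=\HH(\ph(\alpha\pi\beta))$.
By~(R2), so does $\ph(\alpha\pi'e\,g\,\pi''\beta)$ for every $g$.

Use~(C) to find $\alpha'=ex$ and $\beta'=x'e$ with
$\sigma(\alpha'\alpha\pi\beta\beta')\neq0$. Then
$M\mapsto\ph(\alpha')M\ph(\beta')$ is an isomorphism from $\HH$ onto
$\HH(\ph(e))$. Hence the cycles
\[y_u=\alpha'\alpha u\beta\beta',\qquad y_\pi=\alpha'\alpha\pi\beta\beta',
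\qquad y=\alpha'\alpha\pi'e\]
all belong to $\Theta(e)$, the last one by~(R1). Put
$g=y^{-1}y_uy_\pi^{-1}y$, which has the required effect. Inserting $g$ into
$y_\pi$ after its prefix $y$ gives the matrix of
$(ygy^{-1})\,y_\pi$, that is $\ph(y_u)$. The isomorphism is injective, so the
two matrices of the statement are equal.
\end{proof}

Fix a hyperrun $w$, with all positions checked. A \emph{core} is a block $u$
that lies in a frame $(G,V)$, is deep for a finite set $D$, and comes with a
\emph{standard} path $\pi=\pi'e\,\pi''$ of $G$ and a possibly non-standard
virtual cycle $g$ at $e$, subject to the following conditions.
\begin{itemize}
\item The paths $\pi$ and $u$ have the same endpoints, and
$\Delta(\pi)+\Delta(g)=\Delta(u)$.
\item The cycle $e$ is stable and $C_D\subseteq\cone(e)$.
\item If $u$ leads from configuration $c$ to $c'$, then $\pi'$ begins with a
ramp from $\hat c$ and $\pi''$ ends with a co-ramp to $\hat c'$.
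\end{itemize}

\begin{lemma}\label{lem-core}
Every block is a concatenation of transitions and cores, such that replacing
each core with its $\pi'e\,g\,\pi''$ preserves the matrix of the block.
\end{lemma}
\begin{proof}
The property is preserved by concatenation, and holds for the empty block. We
use induction on the dimension. Fix the frame $(G,V)$ of the block. We treat
all the blocks $v$ that lie in it, by descending induction on their rank $r$.

Choose $\xi\in E$ that $v$ does not map to zero. For each suffix of $v$,
consider the least $j$ such that the suffix maps $\xi$ into $E_j$. This index
is positive and cannot increase as the suffix grows. So $v$ splits into
finitely many blocks, separated by single transitions, each of which acts
non-trivially on some simple quotient. Those of rank greater than $r$ are
covered by the induction. We may thus assume that $\sigma(v)\neq0$ for some
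simple quotient $\sigma$.

Let $\alpha$ be the shortest prefix and $\beta$ the shortest suffix of $v$ of
rank $r$. Each of them is empty, or consists of a transition and a block of
larger rank, so the lemma holds for both. If they overlap, then what follows
$\alpha$ has larger rank and we are done. Otherwise write $v=\alpha u\beta$.

By transfer, Lem.~\ref{lem-cone} applies and provides standard $e$ and $D$. The
block $u$ has finite $\ell$-drop for every $\ell\in D$. If $u$ is not deep for
$D$, or if some counter in $J(V)$ is bounded on the effects of its prefixes,
then $u$ has a smaller dimension by Lem.~\ref{lem-dim}(2), and we are done.

In the remaining case, Lem.~\ref{lem-ramp} shows that $u$ begins with a ramp
$\rho$, and $\sigma(\alpha\rho)\neq0$. By transfer, $\sigma(\rho)$ is a linear
combination of the images of finitely many standard ramps from the same vertex
and vector. One of them, $\rho_1$, satisfies $\sigma(\alpha\rho_1)\neq0$.
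Likewise there is a standard co-ramp $\rho_2$ with $\sigma(\rho_2\beta)\neq0$.
By~(C) there are standard $x,x'$ such that $\pi=\rho_1x\,e\,x'\rho_2$ satisfies
$\sigma(\alpha\pi\beta)\neq0$. Lemma~\ref{lem-absorb} provides $g$, which makes
$u$ a core whose replacement preserves $\ph(v)$. The replacements inside
$\alpha$ and $\beta$ preserve $\ph(\alpha)$ and $\ph(\beta)$, so they do not
interfere with it.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop-below}]
We show that every hyperrun $w$ has its matrix in $\cl{\ph(L\cap B)}$ for some
standard bounded $B$. By saturation, finitely many such $B$ then suffice for
all runs, and we take their concatenation.

Factor $w$ by Lem.~\ref{lem-core} and take the scheme of
Lem.~\ref{lem-scheme}. For each core $w_b$, the cycle $e_b$ is a hub for $z_b$.
A \emph{filling} is a tuple $g=(g_b)$ with one virtual cycle at each $e_b$. Let
$w[g]$ be obtained from $w$ by replacing each core with
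$\pi'_be_b\,g_b\,\pi''_b$; apart from $g$, this expression is standard. Call $g$
\begin{itemize}
\item \emph{admissible} if, for all $b$, the configuration of $w[g]$ after its
$b$th factor agrees with the finite entries of $x_b$;
\item \emph{homogeneous} if, for all $b$, the sum
$\sum_{b'\leq b}\Delta(g_{b'})$ vanishes on the finite entries of $x_b$.
\end{itemize}
We know that $\ph(w)=\ph(w[g])$ for an admissible $g$. By transfer, standard
admissible fillings exist, and it suffices to find a single $B$ that works for
all of them.

We first remove inverses. Given a standard filling $g$, let $\zeta_b\in V_b$ be
the sum of the effects of the cycles that are inverted in $g_b$. By~(H) there
are integers $M,M'\geq1$, common to all cores, and cycles $y_b\in\Theta(e_b)$
with $\Delta(y_b)=M'(Mz_b-\zeta_b)$. Define $g(t)$ by replacing each inverse
$x^{-1}$ with $x^{M't-1}$ and appending $y_b^t$ to $g_b$. This is genuine for
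$t\geq1$. It adds $tMM'z_b$ to the effect of $g_b$, and hence $tMM'h_b$ to the
$b$th partial sum. So $g(t)$ is admissible, or homogeneous, whenever $g$ is. By
Lem.~\ref{lem-zero}, the tuple of matrices of $g$ is in the closure of those of
the $g(t)$.

In particular there is a genuine admissible filling $\gamma$. The genuine
homogeneous fillings form a semigroup under componentwise concatenation, and
their matrices lie in the group $\prod_b\HH(\ph(e_b))$. By
Lem.~\ref{lem-group} there are such fillings $\eta_1,\dots,\eta_k$ for which
the matrices of $\eta_1^*\cdots\eta_k^*$ are dense in this semigroup. By the
previous paragraph, their closure contains the matrices of all homogeneous
fillings. If $g$ is admissible then $\gamma^{-1}g$ is homogeneous, and so
\[\ph(w[g])\in\cl{\bigl\{\ph\bigl(w[\gamma\,\eta_1^{n_1}\cdots\eta_k^{n_k}]\bigr)
\mid n_1,\dots,n_k\in\N\bigr\}}.\]
The walks on the right are prepared, with the same scheme, ramps, co-ramps, and
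hubs. Lemma~\ref{lem-repair} inserts powers of the same cycles into all of
them. The resulting runs belong to a single bounded language $B$, as required.
\end{proof}

\subsection{The Algorithm}

\begin{theorem}\label{th-vass}
The VASS closure problem is computable, with the dimension as part of the
input.
\end{theorem}
\begin{proof}
Enumerate the pairs of a bounded language $B$ and an integer $k$. For each
pair, compute polynomials that define $Z=\cl{\ph(L\cap B)}$, and test by
Lem.~\ref{lem-test} whether they all vanish on $\ph(W_k)$. If they do, then
\[Z\subseteq\cl{\ph(L)}\subseteq\cl{\ph(W_k)}\subseteq Z\]
and we return $Z$. The test succeeds for the language $B$ of
Prop.~\ref{prop-below} and every large $k$, by Prop.~\ref{prop-above} applied
to each of the finitely many polynomials.
\end{proof}

It follows, for instance, that one can decide whether $\ph(L)$ is finite, and
whether two $\Q$-weighted automata agree on all the words of a VASS language.

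\section{Application: Recursive Affine Programs}\label{sec-cfl}

The executions of a program with recursive procedures, affine assignments to
global variables, and non-deterministic branching form a context-free language.
Computing all its polynomial invariants therefore reduces to the following
problem~\cite{answ}.

\begin{problem}[Context-free closure]\hfill
\begin{description}
\item[input] a context-free language $K\subseteq\Sigma^*$ and a morphism
$\ph\colon\Sigma^*\to\Q^{n\times n}$
\item[output] polynomials defining $\cl{\ph(K)}$
\end{description}
\end{problem}

\paragraph{Strahler Numbers} We treat the empty word separately and take a
grammar in Chomsky normal form. The matrix $\ph(t)$ and the rank of a
derivation tree $t$ are those of its yield. A \emph{context} $C$ is a tree with
one non-terminal leaf, its hole. If $u$ and $v$ are the yields on either side
of the hole, then $C$ acts on matrices by $C[M]=\ph(u)M\ph(v)$.

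A tree that consists of a rule $X\to a$ has \emph{Strahler number} $0$. A tree
whose two subtrees have Strahler numbers $i$ and $j$ has Strahler number
$\max(i,j)$ if $i\neq j$, and $i+1$ otherwise. Let $Z^k_X$ be the closure of
the matrices of the trees with root $X$ and Strahler number at most $k$, and
let $Z^k=(Z^k_X)_X$. These are the iterates of Newton's method in the sense
of~\cite{ekl}.

\begin{lemma}\label{lem-newton}
One can compute $Z^{k+1}$ from $Z^k$.
\end{lemma}
\begin{proof}
The trees of Strahler number at most $k+1$ are the trees $C[t]$ in which $t$,
and every subtree hanging from the path to the hole, has Strahler number at
most $k$. Replace $\ph$ with $\ph\oplus1$. Let the contexts act on a direct sum
of matrix spaces indexed by the non-terminals, from the summand of the hole to
that of the root. The contexts of height one, with a matrix from $Z^k$ in place
of the side tree, form a closed set of linear maps. Compute the closure of the
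monoid they generate by Thm.~\ref{th-hopw}, apply it to $Z^k$, and close the
result. Its points in the summand of $X$ whose added entry is $1$ give
$Z^{k+1}_X$.
\end{proof}

\paragraph{Termination} Call a set of trees \emph{tame} if there is $k$ such
that the matrix of each of them lies in $Z^k_X$, where $X$ is its root.
Consider the trees that consist of at most three paths from the root, with all
hanging subtrees in a given tame set. They form a tame set, because their
matrices depend polynomially on those of the hanging subtrees.

\begin{lemma}\label{lem-tame}
The set of all trees is tame.
\end{lemma}
\begin{proof}
For each $r$, let $E$ be the direct sum of one copy of
$\mathrm{End}(\ext\Q^n)$ for each non-terminal. Contexts, including the trivial
ones, act on $E$ through $\ext\ph$; fix a composition series $(E_j)$ for this
action. A tree $t$ gives a vector $\ext\ph(t)$ in the summand of its root. If
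$t$ has rank $r$, and $j$ is least such that this vector is in $E_j$, we say
that $t$ has \emph{class} $(r,j)$. The class of a subtree is lexicographically
at least that of the tree. We prove by descending induction that each class
$(r,j)$ is tame. Since $E_j/E_{j-1}$ is simple, we have the following analogue
of~(C).
\begin{enumerate}
\item[(C$'$)] If $t$, $t'$, and $C[t']$ have class $(r,j)$, then so does
$C[C'[t]]$ for some context $C'$.
\end{enumerate}

The \emph{top} of a tree of class $(r,j)$ is the set of nodes whose subtrees
have this class. The subtrees hanging from it have larger classes, so the trees
whose top has at most two leaves form a tame set. Call the other trees of the
class \emph{wide}, and suppose that there is one, $t_0$.

Write $t_0=A[t']$, where $t'$ is at a leaf of the top other than the first and
the last. The yields on both sides of the hole of $A$ have rank $r$. By~(R1),
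every tree $A[t]$ of rank $r$ has its matrix in $\HH=\HH(\ph(t_0))$. Let
$Y\subseteq\HH$ be the set of matrices in $\HH$ of trees with the same root as
$t_0$, and let $\cl Y$ be its closure in $\HH$. Let $\Theta$ be the set of
contexts $C$ with this same non-terminal at the root and at the hole, and with
$\ph(C[t_0])\in\HH$.

By~(R2), each $C\in\Theta$ acts as an automorphism of $\HH$ and maps $\cl Y$
into itself. It maps $\cl Y$ \emph{onto} itself, because the descending chain
of closed sets $C^i[\cl Y]$ stabilises.

\smallskip\noindent\emph{The set $\cl Y$ lies in some $Z^k$.} Apply~(C$'$) at
two leaves of the top of $t_0$, to plant a copy of $t_0$ below each of them.
Apply it once more to plant the result below the hole of $A$. We obtain a
context $B$ with two holes such that $\ph(B[t_0,t_0])\in\HH$. Then
$B[t_0,\cdot]\in\Theta$, so the matrices $\ph(B[t_0,t])$ are dense in $\cl Y$
as $t$ ranges over the trees that define $Y$. Each $B[\cdot,t]$ is itself in
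$\Theta$. Hence the orbit of $\ph(t_0)$ under $\Theta$ is dense in $\cl Y$.

The monoid $\Theta$ acts by invertible rational linear maps on the span of
$\HH$. By Lem.~\ref{lem-group}, the matrices of the trees
$C_1^{n_1}\cdots C_l^{n_l}[t_0]$ are already dense in $\cl Y$, for some fixed
$C_1,\dots,C_l\in\Theta$. These trees have bounded Strahler number.

\smallskip\noindent\emph{The wide trees form a tame set.} For each
non-terminal, fix finitely many trees whose vectors span those of all the trees
with that root. Let $t$ be wide. By~(C$'$), plant $t_0$ below a middle leaf of
its top. Consider the three paths from the root to the first leaf of the top,
to this copy of $t_0$, and to the last leaf of the top.

One at a time, replace each subtree that hangs from these paths, strictly
between the first and the last leaf, with one of the fixed trees. By linearity
we can keep $\ext\ph$ non-zero on the whole tree. The result is $C[t_0]$ for a
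context $C$ made of three paths, whose hanging subtrees are fixed trees or have
larger classes. We have not changed the yield up to the end of the first leaf,
nor from the start of the last leaf on, and these two words have rank $r$.
By~(R1) and~(R2), $C$ maps $\HH$ onto $\HH(\ph(t))$.

By~(C$'$) there is a context $A'=A[C'[\cdot]]$ such that $A'[t]$ has rank $r$.
Thus $\ph(A'[t])\in Y$, and $A'$ is an isomorphism from $\HH(\ph(t))$ onto
$\HH$. It follows that $A'[C[\cdot]]\in\Theta$. This context maps $\cl Y$ onto
itself, so $A'[C[M]]=\ph(A'[t])$ for some $M\in\cl Y$. By injectivity,
$\ph(t)=C[M]$. As $M$ and the matrices of all the hanging subtrees of $C$ lie
in some $Z^k$ independent of $t$, the wide trees form a tame set.
\end{proof}

\begin{theorem}\label{th-cfl}
The context-free closure problem is computable.
\end{theorem}
\begin{proof}
The family $Z^0$ consists of finite sets. Compute $Z^1,Z^2,\dots$ by
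Lem.~\ref{lem-newton} until $Z^{k+1}=Z^k$, which happens by
Lem.~\ref{lem-tame}. At that point $Z^k$ is closed under the rules of the
grammar, so it contains the matrix of every tree. We return its component at
the start symbol.
\end{proof}

\section{Concluding Remarks}

The Zariski closure of a set of matrix products is computable when the products
are selected by a VASS of any dimension or by a context-free grammar. Since
indexed languages are out of reach~\cite{answ}, the next case to consider is
the common generalisation of the two, pushdown VASS. Their reachability problem
is decidable by a recent result of Guttenberg, Keskin, and Meyer~\cite{gkm},
but we have no analogue of Prop.~\ref{prop-above} for them.

Our proofs give no complexity upper bound. The VASS closure problem is
Ackermann-hard, because it includes reachability~\cite{co,leroux}. The
dimension of cycle spaces is what gave the matching upper bound for
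reachability~\cite{ls19}, and a quantitative version of our induction might
show that the same bound holds for closures.

\appendix
\section{Stable Matrices and Groups}\label{app}

\begin{proof}[Proof of Lem.~\ref{lem-zero}]
A stable matrix $A$ is the direct sum of an invertible matrix and a zero
matrix. The entries of $A^k$ are thus given, for all $k\in\Z$, by sums
$\sum_ip_i(k)\lambda_i^k$ with polynomials $p_i$ and non-zero $\lambda_i$. For
any polynomial $f$, the function $t\mapsto f(M(t))$ has the same form. It
therefore satisfies a linear recurrence that can be run backwards. If it
vanishes for all $t\geq t_0$, then it vanishes at $0$.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem-ramsey}]
Colour each pair of positions in the sequence by the rank of the product
between them. If $N$ is large, Ramsey's theorem provides consecutive products
$A_1,\dots,A_m$, with $m>2^n+1$, such that all the $A_i\cdots A_j$ for $i\leq j$
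have the same rank $r$.

Write $\ext A_i=u_iv_i^{\mathsf T}$. Then $v_i^{\mathsf T}u_{i+1}\neq0$, and
$A_i\cdots A_j$ is stable exactly when $v_j^{\mathsf T}u_i\neq0$. If none of
these products were stable, the matrix $(v_j^{\mathsf T}u_{i+1})_{i,j<m}$ would
be triangular with a non-zero diagonal. This is impossible, since its rank is
at most $\binom nr<m-1$.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem-group}]
We take closures in $\GL_N$, where a closed non-empty subsemigroup is a group;
see~\cite{borel} for the facts used on algebraic groups. Call a closed set
\emph{flat} if it is contained in $\cl{y_1^*\cdots y_k^*}$ for some
$y_i\in\Pi$. The closure of a product of flat sets is flat, and so is the group
$\cl{y^*}$ for $y\in\Pi$.

Among the irreducible flat sets that contain the identity, let $H$ have maximal
dimension. If $H'$ is another such set, then so is $\cl{HH'}$, which must equal
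$H$. Hence $H$ contains every such set, and is a group. Being the largest, it
is normalised by $\Pi$ and invariant under Galois conjugation. It is thus a
normal subgroup of $\cl\Pi$ defined over $\Q$.

For $y\in\Pi$, the group $H$ contains the identity component of $\cl{y^*}$, and
therefore a positive power of $y$. So the image of $\Pi$ in $\cl\Pi/H$ is a
torsion group of rational points of a linear algebraic group over $\Q$. By
Schur's theorem, a torsion group of rational matrices is finite. Hence $\Pi$ is
covered by finitely many cosets $y_1H,\dots,y_kH$ with $y_i\in\Pi$. All of them
lie in the flat set $\cl{y_1^*\cdots y_k^*H}$.
\end{proof}

\end{document}
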